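\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newdefinition{defi}{Definition}

\def\Sp{\operatorname{Sp}}

\begin{document}

\begin{frontmatter}

\title{An elementary classification of integrable planar potentials of degree $-1$ with small eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Combot's classification of the meromorphically integrable planar homogeneous potentials of degree $-1$ which have a non-isotropic Darboux point with eigenvalues in $\{-1,0,2\}$, and of those which are real analytic on $\mathbb{R}^2\setminus\{0\}$. We show that, except for the Kepler potential, integrability forces one asymptotic direction of a nearly radial orbit to determine the other. The three eigenvalues are all settled by this property, with neither differential Galois theory nor computer algebra.
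\end{abstract}

\begin{keyword}
Homogeneous potential \sep Darboux point \sep Monodromy \sep Scattering \sep Integrable systems
\end{keyword}

\end{frontmatter}

To classify integrable potentials, one has to exclude first integrals whose form is not known in advance. Since Ziglin \cite{Zi}, this is usually done by studying how solutions branch near a particular complex orbit. For a homogeneous potential, such an orbit is provided by any Darboux point, that is, a point where the force is radial.

Morales-Ramis \cite{MR} obtained in this way a table of admissible eigenvalues for the Hessian matrix at a Darboux point, on which the classifications of Maciejewski-Przybylska \cite{MP1,MP2} are based. Morales-Ramis-Sim\'o \cite{MRS} extended the underlying Galois obstruction to variational equations of every order. For the degree $-1$, the orders $2$ and $3$ are studied in \cite{Co2,CK}, and Combot \cite{Co} used all orders to classify three infinite dimensional families of potentials. Our aim is to prove this classification by elementary means.

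We keep the setting of \cite{Co}. Let $\mathcal{S}$ be an irreducible algebraic surface in the space of the variables $(q_1,q_2,w_1,\dots,w_s)$, and let $\Omega\subset\mathcal{S}$ be a connected open set of smooth points on which $q=(q_1,q_2)$ gives local coordinates. We require $\Omega$ to be stable under the dilatations
$$\alpha\cdot(q,w)=(\alpha^{k_0}q,\alpha^{k_1}w_1,\dots,\alpha^{k_s}w_s),\qquad \alpha\in\mathbb{C}^*,$$
for some integers $k_i$ with $k_0\neq0$. (For a disconnected $\Omega$, everything applies to the component of the Darboux point.) Rotations are elements of $SO_2(\mathbb{C})$, and $r$ is a square root of $q_1^2+q_2^2$. We prove the two main theorems of \cite{Co}.

\begin{thm}\label{thm1}
The only meromorphically integrable homogeneous potentials of degree $-1$ which are real analytic on $\mathbb{R}^2\setminus\{0\}$ are $V=a/r$, $a\in\mathbb{R}$.
\end{thm}

\begin{thm}\label{thm2}
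Let $V$ be holomorphic on $\Omega$, homogeneous of degree $-1$ and meromorphically integrable. Suppose that some $c\in\Omega$ satisfies
$$\nabla V(c)=-(c_1,c_2),\qquad c_1^2+c_2^2\neq0,\qquad \Sp(\nabla^2V(c))\subset\{-1,0,2\}.$$
Then, up to a rotation, $V$ is one of the potentials
$$\frac{a}{q_1}+\frac{b}{q_2},\qquad \frac{a}{r},\qquad \frac{aq_1}{(q_1+\epsilon iq_2)^2},\qquad a,b\in\mathbb{C},\ \epsilon=\pm1.$$
\end{thm}

The last potential is attributed in \cite{Co} to Hietarinta (see \cite{Hi}). The proof in \cite{Co} applies the Morales-Ramis-Sim\'o theorem. For the eigenvalue $2$, it relies on recurrences for residues which are found by computer. For the eigenvalue $-1$, it needs a separate method, which exhibits a dilogarithm in an invariant subsystem of a higher variational equation. The sequel \cite{Co3} treats other degrees and refers back to \cite{Co} for the degree $-1$, and we know of no other proof.

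Here we compute the nonlinear monodromy at the two ends of the radial orbit exactly, so that no expansion in higher variational equations is needed to find the integrability condition. Several ingredients are borrowed. From \cite{Co} we take the radial velocity as independent variable, the choice of an extremum in Theorem \ref{thm1}, and the plan of treating the eigenvalues $0,2$ by a uniqueness statement and a list of known potentials. The invariance of a first integral under monodromy is Ziglin's principle \cite{Zi}. The logarithmic correction at infinity is classical in Coulomb scattering, see Chazy \cite{Ch} and Dollard \cite{Do}, and the analytic scattering coordinates of Duignan-Moeckel-Montgomery-Yu \cite{DMMY} are close to our Lemma \ref{lemends}. No result of these papers is assumed.

\bigskip
\noindent
Section \ref{secHom} reduces the motion near the radial orbit to a system in two unknowns.\\
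Section \ref{secFoc} proves the integrability condition, which we call the focusing property.\\
Section \ref{secNeg} deduces the case of the eigenvalue $-1$, together with Theorem \ref{thm1}.\\
Section \ref{secRig} treats the eigenvalues $0,2$ and completes the proof of Theorem \ref{thm2}.

\section{Homogeneous potentials near a Darboux point}\label{secHom}

\subsection{Definitions}

A holomorphic function $V$ on $\Omega$ is homogeneous of degree $-1$ if $V(\alpha\cdot x)=\alpha^{-k_0}V(x)$ for all $x\in\Omega$, $\alpha\in\mathbb{C}^*$. Its Hamiltonian is $H=\frac12(p_1^2+p_2^2)-V$.

\begin{defi}
The potential $V$ is \emph{meromorphically integrable} if $H$ has a first integral $I$, meromorphic on $\mathbb{C}^2\times\Omega$, with $dH\wedge dI\not\equiv0$.
\end{defi}

In Theorem \ref{thm1}, as in \cite{Co}, $\Omega$ may be an arbitrarily small dilatation invariant neighbourhood of $\mathbb{R}^2\setminus\{0\}$ in the complex cone $r^2=q_1^2+q_2^2$.

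\subsection{Polar coordinates}

Let $c\in\Omega$ satisfy $\nabla V(c)=-(c_1,c_2)$ and $c_1^2+c_2^2\neq0$. After a rotation, $c_2=0$, and a dilatation moves $c$ to a point above $q=(1,0)$. For $\theta$ in a small disc $\Delta$ around $0$, let $e(\theta)\in\Omega$ be the lift of $(\cos\theta,\sin\theta)$ through this point. Then $\alpha\cdot e(\theta)$ has polar coordinates $r=\alpha^{k_0}$ and $\theta$, and $V=U(\theta)/r$ with $U=V\circ e$. The hypothesis on $c$ gives
$$U'(0)=0,\qquad U(0)=c_1^3\neq0,\qquad \nabla^2V(c)=\operatorname{diag}\left(2,\frac{U''(0)}{U(0)}-1\right).$$
Multiplying $V$ by a non-zero constant preserves integrability (rescale $p$) and the families of Theorem \ref{thm2}. So from now on $U$ is a holomorphic germ such that
\begin{equation}\label{norm}
U(0)=1,\qquad U'(0)=0,\qquad U''(0)=\lambda+1,
\end{equation}
and we call $\lambda$ its eigenvalue. With $L$ the angular momentum,
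$$H=\frac12\left(p_r^2+\frac{L^2}{r^2}\right)-\frac{U(\theta)}{r}.$$
We say that $U$ is \emph{integrable} if, for some integer $k\geq1$, there is a first integral $I$ which is independent of $H$ and meromorphic in $(r^{1/k},\theta,p_r,L)\in\mathbb{C}^*\times\Delta\times\mathbb{C}^2$. If $V$ is meromorphically integrable, this holds with $k=|k_0|$. As $\Omega$ is connected, it is enough to identify the germ $U$.

\subsection{Reduction to an energy level}

Put $t=-p_r$ and $D=U-L^2/r$. With $\tau$ the physical time, Hamilton's equations give
$$\frac{dt}{d\tau}=\frac{\partial H}{\partial r}=\frac{D}{r^2},\qquad \frac{d\theta}{d\tau}=\frac{L}{r^2},\qquad \frac{dL}{d\tau}=\frac{U'}{r}.$$
The level $H=1/2$ contains the radial orbit $\theta=L=0$, $r=2/(t^2-1)$, $t\in\mathbb{C}\setminus\{\pm1\}$, on which $D=1$. Near this orbit, $(t,\theta,L)$ are coordinates on the level. The equation $H=1/2$ reads $t^2-1=(U+D)/r$, and since $U-D=L^2/r$ we get
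\begin{equation}\label{level}
r=\frac{U+D}{t^2-1},\qquad D=\sqrt{U^2+(1-t^2)L^2}.
\end{equation}
We take $t$ as independent variable and write a dot for $d/dt$. Then $\dot\theta=L/D$ and $\dot L=rU'/D$, that is,
\begin{equation}\label{sys}
\dot\theta=\frac{L}{D},\qquad \dot L=-\frac{2U'}{1-t^2}+\frac{U'L^2}{D(U+D)}.
\end{equation}
Let $\gamma$ be a loop in $\mathbb{C}\setminus\{\pm1\}$ based at $0$. Continuation of small solutions along $\gamma$ acts on the initial values $(\theta(0),L(0))$ by a holomorphic germ $\sigma_\gamma$ fixing the origin. This \emph{monodromy map} depends only on the homotopy class of $\gamma$.

\begin{lem}\label{leminv}
If $U$ is integrable, there is a non-constant meromorphic germ $F$ at $0\in\mathbb{C}^2$ such that $F\circ\sigma_\gamma=F$ whenever the winding numbers of $\gamma$ around $\pm1$ are multiples of $k$.
\end{lem}

\begin{proof}
Fix a branch of $r^{1/k}$ near the point $r=-2$, $t=\theta=L=0$. There the hypersurface $t=0$ is transverse to the flow and has coordinates $(H,\theta,L)$. In a flow box, $I$ is thus a meromorphic function of these three variables on a polydisc, and not a function of $H$ alone. For generic $E$ near $1/2$, its restriction to $H=E$ is a non-constant meromorphic function $F(\theta,L)$. The scaling
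$$(r,\theta,p_r,L)\mapsto(\mu^{-2}r,\theta,\mu p_r,\mu^{-1}L)$$
sends orbits to orbits and multiplies $H$ by $\mu^2$. Composing $I$ with it, we may assume $E=1/2$.

For a small solution continued along $\gamma$, the function $U+D$ stays close to $2$. By \eqref{level}, $r^{1/k}$ therefore comes back to its initial branch. Since $I$ is invariant under the flow, $F\circ\sigma_\gamma=F$.
\end{proof}

\section{The focusing property}\label{secFoc}

The singular points $t=\pm1$ are the two ends $r=\infty$ of the radial orbit. We proceed in three steps.
\begin{itemize}
\item After a logarithmic correction of $L$, small solutions have limits at both ends.
\item In terms of these limits, the monodromy around an end is an explicit shear.
\item An invariant of this shear depends only on the limit of $\theta$. So the germ $F$ ties the two limits of $\theta$ together.
\end{itemize}

\subsection{Asymptotic directions}

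Put
$$\ell(t)=\ln\frac{1+t}{1-t},\qquad M=L+\ell\,U'(\theta),\qquad z=(\theta,M).$$
Note that $M=L$ at $t=0$. As $\dot\ell=2/(1-t^2)$, the poles of \eqref{sys} cancel, and we obtain a system $\dot z=f(t,z)$ with $f(t,0)=0$:
\begin{equation}\label{sysM}
\dot\theta=\frac{L}{D},\qquad \dot M=\frac{\ell\,U''L}{D}+\frac{U'L^2}{D(U+D)},\qquad\hbox{where } L=M-\ell\,U'.
\end{equation}
We have $|L|\leq C(1+|\ell|)|z|$, and $|1-t^2|(1+|\ell|)^2$ is bounded on $(-1,1)$. So $U$ and $D$ are uniformly close to $1$ for $z$ in a small ball independent of $t$. On this ball $f(t,\cdot)$ is holomorphic and, after shrinking the ball to apply Cauchy's inequalities,
\begin{equation}\label{bound}
|f|+|\partial_zf|\leq C(1+|\ell|)^2.
\end{equation}

\begin{lem}\label{lemends}
Small solutions of \eqref{sysM} extend continuously to $[-1,1]$. The maps $\Phi_t:z(0)\mapsto z(t)$, $t\in[-1,1]$, are holomorphic on a common ball and invertible at the origin.
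\end{lem}

\begin{proof}
The right side of \eqref{bound} is integrable on $(-1,1)$, and $f(t,0)=0$. So Picard's iteration converges uniformly on $[-1,1]$ to the unique solution, uniformly for small initial values prescribed at any $t_0\in[-1,1]$, endpoints included. The iterates, hence their limit, are holomorphic in the initial value. Solving from $t$ back to $0$ gives the inverse of $\Phi_t$.
\end{proof}

We write $\Phi_{\pm1}=(\theta_\pm,M_\pm)$. Each of these two pairs is a system of coordinates on the set of small solutions.

\begin{defi}
The germ $U$ is \emph{focusing} if $d\theta_+\wedge d\theta_-=0$, that is, if $\theta_+$, as a function of $(\theta_-,M_-)$, does not depend on $M_-$.
\end{defi}

\subsection{Monodromy at the two ends}

\begin{prop}\label{propfoc}
If $U$ is integrable and not constant, then $U$ is focusing.
\end{prop}

\begin{proof}
Let $\gamma$ follow the real axis from $0$ to $1-\delta$, run $k$ times counterclockwise around the circle $|t-1|=\delta$, and return to $0$. The germ $\sigma=\sigma_\gamma$ does not depend on the small number $\delta>0$.

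On the circular part, with $\ell$ continued analytically, we have $\ell=O(|\ln\delta|)$ and $1-t^2=O(\delta)$. So \eqref{bound} holds there too, uniformly in $\delta$. The flow $R_\delta$ of \eqref{sysM} along this part is therefore defined on a fixed ball, where $R_\delta=\mathrm{id}+O(\delta\ln^2\delta)$. Meanwhile $\ell$ has decreased by $2\pi ik$. Going back to the real branch of $\ell$ in the definition of $M$ means applying $T_{2\pi ik}$, where
$$T_s(\theta,M)=(\theta,M+sU'(\theta)).$$
Hence $\Phi_{1-\delta}\circ\sigma=T_{2\pi ik}\circ R_\delta\circ\Phi_{1-\delta}$. Both sides are holomorphic on a ball independent of $\delta$, and letting $\delta\to0$ gives
\begin{equation}\label{shear}
\Phi_1\circ\sigma=T_{2\pi ik}\circ\Phi_1.
\end{equation}

Take $F$ from Lemma \ref{leminv} and write $F\circ\Phi_1^{-1}=A/B$ with $A,B$ holomorphic germs. By \eqref{shear}, the germ
$$(A\circ T_s)\,B-(B\circ T_s)\,A$$
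vanishes for all $s\in2\pi ik\mathbb{Z}$. Since $U'(0)=0$, each of its Taylor coefficients is a polynomial in $s$. So it vanishes for all $s\in\mathbb{C}$, and differentiating at $s=0$ gives $U'(\theta)\,\partial_M(A/B)=0$. As $U'\not\equiv0$, this means that $dF\wedge d\theta_+=0$.

The same argument at $t=-1$ gives $dF\wedge d\theta_-=0$. Since $dF\not\equiv0$, we conclude that $d\theta_+\wedge d\theta_-=0$.
\end{proof}

\subsection{The first order variational equation}\label{secVar}

We now parametrize the small solutions by $\zeta=(\theta_-,M_-)$. By Cauchy's formula, the Taylor coefficients of $z(t)$ with respect to $\zeta$ are continuous on $[-1,1]$. Let $y_\zeta(t)$ be the part of $\theta(t)$ which is linear in $\zeta$. By \eqref{norm} and \eqref{sys}, the linear part of $L$ is $\dot y_\zeta$, and $y_\zeta$ solves
\begin{equation}\label{var}
\ddot y+\frac{2(\lambda+1)}{1-t^2}\,y=0.
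\end{equation}
As $\Phi_{-1}$ is invertible, $\zeta\mapsto y_\zeta$ is an isomorphism from $\mathbb{C}^2$ onto the space of solutions of \eqref{var}. Moreover $y_\zeta(-1)=\theta_-$. So the solutions vanishing at $-1$ form a line, spanned by $\partial y_\zeta/\partial M_-$. If $U$ is focusing, these solutions vanish at $1$ as well.

\section{Case of the eigenvalue $-1$ and real analytic potentials}\label{secNeg}

\begin{lem}\label{lemneg}
If $U$ is integrable and $\lambda$ is real with $\lambda\leq-1$, then $U=1$.
\end{lem}

\begin{proof}
Otherwise $U$ is focusing by Proposition \ref{propfoc}, so \eqref{var} has a non-zero solution $y$ with $y(\pm1)=0$. But
$$\frac{d^2}{dt^2}|y|^2=2|\dot y|^2-\frac{4(\lambda+1)}{1-t^2}|y|^2\geq0\qquad\hbox{on }(-1,1),$$
and a non-negative convex function vanishing at both ends is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $V=U(\theta)/r$ with $U$ real analytic and periodic, and suppose $V\neq0$. After a rotation, $|U|$ is maximal at $0$. Dividing by $U(0)$, we obtain an integrable germ satisfying \eqref{norm} with $U''(0)\leq0$. By Lemma \ref{lemneg}, $U$ is constant. Conversely, $a/r$ has the first integral $L$.
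\end{proof}

\section{Case of the eigenvalues $0$ and $2$}\label{secRig}

For these two eigenvalues, equation \eqref{var} has a polynomial solution vanishing at $\pm1$:
$$P=1-t^2\quad\hbox{for }\lambda=0,\qquad\qquad P=t(1-t^2)\quad\hbox{for }\lambda=2.$$
Since $U''(0)\neq0$, every integrable germ is focusing by Proposition \ref{propfoc}. We compare two such germs at the first order where they differ. This produces integrals of Poincar\'e-Melnikov type, which replace the residues of \cite{Co}.

\subsection{A rigidity lemma}

\begin{lem}\label{lemrig}
Let $U,\tilde U$ be focusing germs with eigenvalue $\lambda\in\{0,2\}$, and suppose that $\tilde U-U=a\theta^m+O(\theta^{m+1})$ with $a\neq0$, $m\geq3$. Then every solution $y$ of \eqref{var} satisfies
\begin{equation}\label{moment}
\int_{-1}^1\frac{P^2\,y^{m-2}}{1-t^2}\,dt=0.
\end{equation}
\end{lem}

\begin{proof}
Let $z,\tilde z$ solve the systems \eqref{sysM} of $U,\tilde U$, with the same value $\zeta$ at $t=-1$. When $U$ is replaced by $\tilde U$, each of $U$, $U'$, $L$, $U''L$ changes, as a function of $z$, by $O(|z|^{m-1})$. So \eqref{bound} and the Schwarz lemma give $|\tilde f-f|\leq C(1+|\ell|)^2|z|^{m-1}$. By Gronwall's inequality, $\tilde z-z=O(|\zeta|^{m-1})$ on $[-1,1]$.

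Let $\eta$ and $\nu$ be the terms of degree $m-1$ in $\zeta$ of $\tilde\theta-\theta$ and $\tilde L-L$. Then $\eta$ is continuous on $[-1,1]$, $\eta(-1)=0$, and $\nu=O(1+|\ell|)$. Subtracting the two systems \eqref{sys} and keeping the degree $m-1$, we find
$$\dot\eta=\nu,\qquad \dot\nu=-\frac{2(\lambda+1)\,\eta+2ma\,y_\zeta^{m-1}}{1-t^2}.$$
We now integrate the derivative of $\dot P\eta-P\nu$ over $(-1,1)$. As $P$ solves \eqref{var} and $P\nu\to0$ at both ends,
$$\dot P(1)\,\eta(1)=2ma\int_{-1}^1\frac{P\,y_\zeta^{m-1}}{1-t^2}\,dt.$$
Both germs are focusing, so the left side does not depend on $M_-$. By section \ref{secVar}, $\partial y_\zeta/\partial M_-$ is a non-zero multiple of $P$, and $y_\zeta$ runs over all solutions of \eqref{var}. Differentiating with respect to $M_-$ gives \eqref{moment}.
\end{proof}

\subsection{The eigenvalue $0$}

\begin{lem}\label{lem0}
If $U$ is integrable and $\lambda=0$, then $V=1/q_1$.
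\end{lem}

\begin{proof}
For $y=P=1-t^2$, the integral \eqref{moment} is positive for every $m\geq3$. So there is at most one integrable germ with $\lambda=0$. The potential $1/q_1$ has the first integral $p_2$, and its germ $1/\cos\theta$ has $\lambda=0$.
\end{proof}

\subsection{The eigenvalue $2$}

Here $P=t(1-t^2)$, and a second solution of \eqref{var} is $Q=3t^2-2+\frac32P\ell$. We put
\begin{equation}\label{series}
h=\frac{Q}{1-t^2}=-3+\frac{1}{1-t^2}+\frac32\,t\ell=-2+\sum_{j\geq1}\left(1+\frac{3}{2j-1}\right)t^{2j}.
\end{equation}
As $P$ is odd, positivity will only exclude even values of $m$. For odd values we need the next lemma, whose proof is the classical sign change argument for convex functions, see \cite{KN}.

\begin{lem}\label{lemsign}
For every integer $n>2$, we have $\int_0^1P^nh\,dt<0$.
\end{lem}

\begin{proof}
The polynomial $S=(1-t^2)^3$ satisfies $\ddot S+6S/(1-t^2)=24P^2/(1-t^2)$. Thus
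$$24\int_0^1P^2h\,dt=\left[\dot SQ-S\dot Q\right]_0^1=0.$$
Choose $\kappa>0$ such that $\psi=P^n-\kappa P^2$ has zero integral on $[0,1]$. As $P(0)=P(1)=0$, the function $\psi$ is also orthogonal to $\dot P=1-3t^2$, hence to every $A+Bt^2$ with $A,B\in\mathbb{R}$.

On $[0,1]$, $P$ increases and then decreases. So there are $0<t_1<t_2<1$ such that $\psi>0$ on $(t_1,t_2)$ and $\psi<0$ on $(0,t_1)\cup(t_2,1)$. Let $A+Bt^2$ agree with $h$ at $t_1$ and $t_2$. By \eqref{series}, $h$ is a strictly convex function of $t^2$, so $h-A-Bt^2$ and $\psi$ have opposite signs on these three intervals. Therefore
\[
\int_0^1P^nh\,dt=\int_0^1\psi h\,dt=\int_0^1\psi\,(h-A-Bt^2)\,dt<0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem2}
If $U$ is integrable and $\lambda=2$, then for some $d\in\mathbb{C}$ the potential $V$ equals
$$V_d=\frac{q_1-dq_2}{N},\qquad N=q_1^2-dq_1q_2-q_2^2.$$
\end{lem}

\begin{proof}
The function $W=-q_2/N$ satisfies
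$$\partial_1W=\frac{2q_1q_2-dq_2^2}{N^2}=\partial_2V_d,\qquad \partial_2W=-\frac{q_1^2+q_2^2}{N^2}=\partial_1V_d-d\,\partial_2V_d.$$
So $V_d$ has the first integral $p_1p_2-\frac d2p_2^2-W$, whose quadratic part shows that it is independent of $H$. From $V_d(1,x)=1+x^2/(1-dx-x^2)$, the germ of $V_d$ is
$$U_d(\theta)=\frac{V_d(1,\tan\theta)}{\cos\theta}=1+\frac32\theta^2+d\,\theta^3+O(\theta^4).$$
Take $d=U'''(0)/6$. If $U\neq U_d$, then \eqref{moment} holds for some $m\geq4$. If $m$ is even, this is impossible for $y=P$. If $m$ is odd, we put $y=P+sQ$ and take the coefficient of $s$. The integrand is even, so we get $\int_0^1P^{m-1}h\,dt=0$, contrary to Lemma \ref{lemsign}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemmas \ref{lemneg}, \ref{lem0} and \ref{lem2}, after a rotation, $V$ is a constant multiple of $1/r$, $1/q_1$ or $V_d$. It remains to recognize $V_d$. Choose $\mu$ with $\mu-\mu^{-1}=d$, so that
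$$\mu N=(q_1-\mu q_2)(\mu q_1+q_2).$$
If $\mu^2\neq-1$, these two factors divided by $\sqrt{1+\mu^2}$ are the coordinates of a rotated frame. The numerator of $V_d$ is a linear combination of them, so $V_d$ becomes $a/q_1+b/q_2$ in this frame. If $\mu=-\epsilon i$ with $\epsilon=\pm1$, then
$$V_d=\frac{q_1+2\epsilon iq_2}{(q_1+\epsilon iq_2)^2}.$$
As $1+(2\epsilon i)^2\neq0$, some rotation turns the numerator into a multiple of $q_1$. Every rotation multiplies $q_1+\epsilon iq_2$ by a constant, so we obtain the third family.
\end{proof}

\section{Conclusion}

Proposition \ref{propfoc} holds for every $\lambda\in\mathbb{C}$, and its linear part already gives the Morales-Ramis table for the degree $-1$. Indeed, equation \eqref{var} is Fuchsian with exponents $0,1$ at $t=\pm1$, so a non-zero solution vanishing at both points is a polynomial. If its degree is $n+1$, the leading term gives $\lambda=\frac12(n-1)(n+2)$ with $n\geq1$.

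Combot conjectures in \cite{Co} that the eigenvalues $5,9,14,20,\dots$ never occur for an integrable potential, and checks the first four by computer. We do not settle this conjecture. By Proposition \ref{propfoc}, their exclusion would follow from the absence of focusing germs with $n\geq3$.

\end{document}
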